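\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{geometry}
\usepackage[parfill]{parskip}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathcal C}}
\def\mE{{\mathbb E}}
\def\P{{\mathbb P}}
\def\L{{\mathcal L}}
\def\1{{\mathbf 1}}
\def\eps{\varepsilon}
\def\capa{\mathop{\rm Cap}\nolimits}
\def\es{{\rm Es}}

\begin{document}

\title[Short proofs for the harmonic measure]{Short proofs of the existence of the harmonic measure on transient graphs and on planar percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boivin and Rau proved that the harmonic measure from infinity exists on transient weighted graphs with a weak Harnack inequality, and on the supercritical percolation cluster of $\Z^2$. We give short proofs of both theorems, including the formulas for the limits. On the cluster, the proof uses the Dirichlet energy of a hitting probability, the Cauchy--Schwarz inequality and the smallness of subcritical clusters. It needs no heat kernel estimate, Harnack inequality or spanning tree, and it extends to i.i.d.\ conductances on $\Z^2$ without moment conditions.
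\end{abstract}

\maketitle

\section{Introduction and results}

Start a Brownian motion in $\R^d$, $d\geq2$, far from a non-polar compact set $A$, and condition it to hit $A$. As the starting point recedes, the law of the entrance point converges to the harmonic measure of $A$ from infinity \cite[section 3.4]{MP}. The simple random walk on $\Z^d$ behaves in the same way \cite{Spi,LL}. On other graphs, such as $\Z$ or a regular tree, the entrance point remembers the direction from which the walk came.

Boivin and Rau \cite{BR} obtained two existence theorems, restated below as Theorems I and II. The first concerns transient graphs. Its proof goes through the H\"older continuity of harmonic functions and a comparison of conditioned exit distributions from nested balls. The second concerns the supercritical percolation cluster of $\Z^2$. Its proof uses the Gaussian bounds and Harnack inequalities of \cite{Bar,BH} and the chemical distance estimates of \cite{AP}. It also requires a capacity estimate and a Harnack inequality in annuli, both established in \cite{BR}.

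There are other routes to the recurrent case. Benjamini, Lyons, Peres and Schramm \cite[Theorem 14.2]{BLPS} showed that the harmonic measure exists when the uniform spanning tree has one end. This property of the tree is known for recurrent proper planar graphs with a recurrent, locally finite dual \cite[section 12]{BLPS}, and for one-ended recurrent unimodular random graphs (\cite{AHNR} in the planar case, \cite{EH} in general). The existence of the harmonic measure is also equivalent to the uniqueness of the potential kernel; see \cite{BE} and \cite[Theorem 3.2]{NP}. Asymptotics of this kernel for random conductances are given in \cite{ADS}.

Our purpose is to prove both theorems directly. For the cluster, the argument is the following. The probability of entering $A$ at a given vertex, as a function of the starting point, has finite energy. It is therefore almost constant on some open circuit around $A$. A walk coming from far away must cross this circuit, so the function is almost constant outside it. The only percolation estimate needed is that the radius of a subcritical cluster has a finite second moment.

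Finding a curve of small oscillation by averaging is the classical length--area method, as in the Courant--Lebesgue lemma \cite{Cou}. For its use on planar graphs, see for instance \cite{BS,Sko}. The closest earlier result is the planar criterion of \cite{BLPS}, since proposition \ref{circuits} below is in substance a form of recurrence of the dual graph. Here it is applied to the hitting probability itself, which removes the need for spanning trees and loop-erased walks. In the transient case, we combine the usual compactness of Martin kernels \cite[section 24]{Woe} with a first entrance decomposition of the kind used by Spitzer on $\Z^d$ \cite[chapter VI]{Spi}. Neither of these two ingredients is new.

\subsection{Reversible random walks}

We keep the notation of \cite{BR}. A weighted graph $(\Gamma,a)$ consists of a countably infinite set $\Gamma$ and of conductances $a(x,y)=a(y,x)\in[0,\infty)$. Its edges are the unordered pairs $e=\{x,y\}$ with $a(e):=a(x,y)>0$. All weighted graphs are assumed connected and locally finite. We write $D$ for the graph distance and $B(x,R):=\{y;\ D(x,y)<R\}$. The set of vertices outside $B$ with a neighbour in $B$ is $\partial B$.

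Set $\pi(x):=\sum_y a(x,y)$ and $p(x,y):=a(x,y)/\pi(x)$. Under $P_x$, $(X_k)$ is the Markov chain with kernel $p$ started at $x$, and
$$p(x,y,k):=P_x(X_k=y),\qquad G(x,y):=\sum_{k\geq0}p(x,y,k).$$
Let $Pu(x):=\sum_y p(x,y)u(y)$ and $\L u:=Pu-u$. A function $u$ is harmonic at $x$ if $\L u(x)=0$. For an edge $e=\{x,y\}$, put $|\nabla u(e)|:=|u(x)-u(y)|$. Finally,
$$\tau_A:=\inf\{k\geq1;\ X_k\in A\},\qquad \overline\tau_A:=\inf\{k\geq0;\ X_k\in A\}.$$

\subsection{Results on the existence of the harmonic measure}

From now on, $A$ denotes a finite non-empty set of vertices. For $x\in\Gamma$ and $y\in A$, let
$$H_A(x,y):=P_x(\tau_A<\infty,\ X_{\tau_A}=y),\qquad
\overline H_A(x,y):=\frac{H_A(x,y)}{\sum_{z\in A}H_A(x,z)}.$$
The harmonic measure of $A$ is said to exist if, for each $y\in A$, there is a limit
\begin{equation}\label{limit}
{\bf H}_A(y):=\lim_{x\to\infty}\overline H_A(x,y).
\end{equation}
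Here $x\to\infty$ means that $D(x,A)\to\infty$ or, equivalently, that $x$ leaves every finite set.

On a transient graph, the limit is described by escape probabilities. Put
$$\es_A(y):=P_y(\tau_A=\infty),\qquad \capa(A):=\sum_{y\in A}\pi(y)\es_A(y).$$
Given $x_0\in\Gamma$ and an integer $m$ with $A\subset B(x_0,m)$, put also
$$\capa_m(A):=\sum_{y\in A}\pi(y)P_y(\tau_A>\tau_{\partial B(x_0,m)}),\qquad
H_A^m(y):=\frac{\pi(y)P_y(\tau_A>\tau_{\partial B(x_0,m)})}{\capa_m(A)}.$$

\begin{defn}[\cite{BR}]
Let $C\geq1$. The weak Harnack inequality ${\bf wH}(C)$ holds if to each $x\in\Gamma$ and $R>0$ there corresponds a radius $R'$ such that every positive function $u$ which is harmonic in $B(x,R')$ satisfies $\max_{B(x,R)}u\leq C\min_{B(x,R)}u$.
\end{defn}

\begin{thmI}
Suppose that $(\Gamma,a)$ is transient and satisfies ${\bf wH}(C)$. Then the limit \eqref{limit} exists for every $A$ and every $y\in A$. Whatever the choice of $x_0$,
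$${\bf H}_A(y)=\frac{\pi(y)\es_A(y)}{\capa(A)}=\lim_{m\to\infty}H_A^m(y).$$
\end{thmI}

Applications to uniformly elliptic and to i.i.d.\ conductances on $\Z^d$, $d\geq3$, and to fractal-like graphs, are obtained in \cite{BR} by checking these hypotheses.

We turn to the plane. Under $\P_p$, the edges of the square lattice are independently open, with conductance $1$, with probability $p$. Otherwise they are closed, with conductance $0$. When $p>p_c(\Z^2)$, there is almost surely exactly one infinite open cluster $\C_\infty$, and we take $\Gamma=\C_\infty$. The limit is now described by the Green kernel $g$ and by the function $u_A$, where $x_0\in A$:
\begin{equation}\label{defg}
g(x,x_0):=\sum_{k=0}^\infty\big[p(x_0,x_0,k)-p(x,x_0,k)\big],\qquad
u_A(x):=g(x,x_0)-E_x\,g(X_{\overline\tau_A},x_0).
\end{equation}

\begin{thmII}
Let $p>p_c(\Z^2)$. The following holds $\P_p$-almost surely. For every finite non-empty $A\subset\C_\infty$ and all $x_0,y\in A$, the limit \eqref{limit} exists, the series in \eqref{defg} converges for all $x\in\C_\infty$, and
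\begin{equation}\label{formula}
{\bf H}_A(y)=\frac{\pi(y)Pu_A(y)}{\sum_{z\in A}\pi(z)Pu_A(z)}=\frac{\pi(y)}{\pi(x_0)}\,Pu_A(y).
\end{equation}
\end{thmII}

The same method applies to other conductances. The existence of the limit in case (a) below is stated in \cite{BR}, whereas case (b) is treated there only for $d\geq3$.

\begin{thm}\label{general}
The conclusions of Theorem II also hold
\begin{enumerate}[\rm(a)]
\item on $(\Z^2,a)$, if $c^{-1}\leq a(e)\leq c$ for some $c\geq1$ and all edges $e$ of the lattice;
\item almost surely on the infinite cluster of edges of positive conductance, if the conductances of the edges of $\Z^2$ are i.i.d.\ in $[0,\infty)$ and $\P(a(e)>0)>p_c(\Z^2)$.
\end{enumerate}
\end{thm}

\begin{rem}
Our arguments are qualitative. They do not give the logarithmic bounds on capacities and on $g$, nor the error terms, which appear as intermediate steps in \cite{BR}.
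\end{rem}

Section \ref{tools} contains two standard lemmas, one for each of the main theorems. Theorem I is proved in section \ref{transient}, Theorem II in section \ref{recurrent} and Theorem \ref{general} in section \ref{last}.

\section{Harnack inequality and Dirichlet energy}\label{tools}

The weak Harnack inequality will be used only through the following Liouville property.

\begin{lem}\label{liouville}
Under ${\bf wH}(C)$, every non-negative function $u$ which is harmonic on all of $\Gamma$ is constant.
\end{lem}

\begin{proof}
For $\eps>0$, apply ${\bf wH}(C)$ to $u-\inf u+\eps$ and let $R\to\infty$. This gives $\sup u-\inf u+\eps\leq C\eps$. Now let $\eps\to0$.
\end{proof}

In the plane, we study the function
\begin{equation}\label{defh}
h(x)=h_{A,y}(x):=P_x(\overline\tau_A<\infty,\ X_{\overline\tau_A}=y),\qquad x\in\Gamma,
\end{equation}
where $y\in A$. It equals $\1_{\{y\}}$ on $A$ and $H_A(\cdot,y)$ outside $A$. By the Markov property, $Ph=H_A(\cdot,y)$ everywhere. In particular, $h$ is harmonic outside $A$.

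\begin{lem}\label{energy}
On any weighted graph, $\sum_e a(e)|\nabla h(e)|^2\leq\pi(y)$.
\end{lem}

\begin{proof}
For a finite set $B\supset A$, let $h_B(x):=P_x(\overline\tau_A<\overline\tau_{B^c},\ X_{\overline\tau_A}=y)$. This function has finite support. At each vertex other than $y$, it vanishes or is harmonic. Summation by parts gives
$$\sum_e a(e)|\nabla h_B(e)|^2=-\sum_x\pi(x)h_B(x)\L h_B(x)=\pi(y)\big(1-Ph_B(y)\big)\leq\pi(y).$$
As $B$ increases to $\Gamma$, $h_B\to h$ pointwise, and Fatou's lemma applies.
\end{proof}

\section{Proof for transient graphs}\label{transient}

\begin{proof}[{\bf Proof of Theorem I}]
Let $K_x(z):=G(z,x)/G(x_0,x)$. Then $K_x(x_0)=1$ and $PK_x\leq K_x$, with equality except at $x$. Hence $p(x_0,z,k)K_x(z)\leq P^kK_x(x_0)\leq1$ for all $k$, so that $\sup_xK_x(z)<\infty$ for each $z$. Every sequence $x_n\to\infty$ thus has a subsequence along which $K_{x_n}$ converges pointwise. The limit is non-negative, equals $1$ at $x_0$, and is harmonic on $\Gamma$ by local finiteness. By lemma \ref{liouville} it is identically $1$. Therefore
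\begin{equation}\label{ratio}
\lim_{x\to\infty}K_x(z)=1,\qquad z\in\Gamma.
\end{equation}

Let $x\notin A$ and $y\in A$. Reversing paths, and then using the strong Markov property at $\tau_A$, we get
$$\pi(x)H_A(x,y)=\pi(y)\sum_{k\geq0}P_y(X_k=x,\ k<\tau_A)
=\pi(y)\Big[G(y,x)-\sum_{z\in A}H_A(y,z)G(z,x)\Big].$$
Divide by $G(x_0,x)$. By \eqref{ratio},
$$\lim_{x\to\infty}\frac{\pi(x)}{G(x_0,x)}H_A(x,y)=\pi(y)\Big[1-\sum_{z\in A}H_A(y,z)\Big]=\pi(y)\es_A(y).$$
The sum of these limits over $y\in A$ is $\capa(A)$. It is positive, for otherwise a walk started in $A$ would return to $A$ infinitely often. Taking the quotient, we obtain $\overline H_A(x,y)\to\pi(y)\es_A(y)/\capa(A)$.

Finally, for $m$ such that $A\subset B(x_0,m)$, the times $\tau_{\partial B(x_0,m)}$ are $P_y$-almost surely finite and increase to infinity. So $P_y(\tau_A>\tau_{\partial B(x_0,m)})\to\es_A(y)$ for each $y\in A$, and $H_A^m(y)\to\pi(y)\es_A(y)/\capa(A)$.
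\end{proof}

\section{Recurrent graphs}\label{recurrent}

The existence of the limit in Theorem II follows from lemma \ref{energy} and proposition \ref{circuits}. Section \ref{kernel} serves only to identify its value.

\subsection{Open circuits of small weight}

A \emph{face} is a closed unit square with corners in $\Z^2$. Two faces are \emph{adjacent} if they share a side. A \emph{circuit} is a simple closed path of the lattice. It \emph{surrounds} a set if this set lies in the bounded component of its complement in $\R^2$. We use two textbook facts.

\begin{enumerate}[(F1)]
\item One has $p_c(\Z^2)=1/2$. For each $q<1/2$ there is $c>0$ such that, for all $n$, the open cluster of the origin reaches $\ell^\infty$-distance $n$ with $\P_q$-probability at most $e^{-cn}$. See \cite{Kes} or \cite[Theorems 5.4 and 11.11]{Gri}.
\item Let $U$ be a finite set of faces which is connected for adjacency. There is a circuit, the outer boundary of $U$, which surrounds the interior of the union of these faces, and each of whose edges separates a face in $U$ from a face not in $U$. See \cite[Proposition 11.2]{Gri}.
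\end{enumerate}

\begin{prop}\label{circuits}
Let $1/2<p\leq1$. Then $\P_p$-almost every configuration has the following property. For every function $w\geq0$ on the edges of $\Z^2$ with $\sum_e w(e)^2<\infty$, every bounded set $Q\subset\R^2$ and every $\eps>0$, some open circuit $\gamma$ surrounds $Q$ and satisfies $\sum_{e\in\gamma}w(e)<\eps$.
\end{prop}

Note the order of the quantifiers: $w$ is allowed to depend on the configuration.

\begin{proof}
The \emph{dual cluster} of a face $f$ is the set of faces that can be reached from $f$ by crossing closed edges only. Let $r(f)$ be the largest $\ell^\infty$-distance from the centre of $f$ to the centre of one of these faces. The dual clusters are those of a bond percolation of parameter $1-p<1/2$. By (F1), the identically distributed variables $r(f)$ have a finite second moment.

Let $\Lambda_n:=[-n,n]^2$, and let $\rho(f)$ be the least integer $n$ such that the dual cluster of $f$ lies in $\Lambda_n$. If the edge $e$ separates the faces $f$ and $f'$, set
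$$m(e):=|\rho(f)-\rho(f')|\leq1+r(f)+r(f').$$
Then $S_N:=\sum_{e\subset\Lambda_{2N}}m(e)^2$ has expectation $O(N^2)$. By Fatou's lemma, almost surely,
\begin{equation}\label{area}
\liminf_{N\to\infty}S_N/N^2<\infty.
\end{equation}
Fix a configuration in which all dual clusters are finite and \eqref{area} holds. The rest of the proof is deterministic.

Choose a face $f_0$. For $n\geq\rho(f_0)$, let $U_n$ be the connected component of $f_0$, for adjacency, in the finite set $\{f;\ \rho(f)\leq n\}$. Let $\gamma_n$ be its outer boundary. All the faces of a given box belong to $U_n$ when $n$ is large, so $\gamma_n$ surrounds $Q$ for all large $n$.

Each edge of $\gamma_n$ separates two faces $f$ and $f'$ with
$$\rho(f)\leq n<\rho(f').$$
It follows that $\gamma_n$ is open, because $\rho$ is constant on dual clusters. It also follows that $\gamma_n\subset\Lambda_n$, and that an edge $e$ belongs to $\gamma_n$ for at most $m(e)$ values of $n$. In particular, the sets of edges $F_N:=\bigcup_{n>N}\gamma_n$ decrease to the empty set. For $N\geq\rho(f_0)$, the Cauchy--Schwarz inequality gives
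$$\frac1N\sum_{n=N+1}^{2N}\ \sum_{e\in\gamma_n}w(e)
\leq\frac1N\sum_{e\in F_N,\ e\subset\Lambda_{2N}}m(e)w(e)
\leq\Big(\frac{S_N}{N^2}\Big)^{1/2}\Big(\sum_{e\in F_N}w(e)^2\Big)^{1/2}.$$
The last factor tends to $0$. By \eqref{area}, the average on the left is less than $\eps$ for arbitrarily large $N$. Hence $\sum_{e\in\gamma_n}w(e)<\eps$ for arbitrarily large $n$.
\end{proof}

\subsection{The Green kernel}\label{kernel}

Relations between the harmonic measure and the Green kernel are classical; see \cite[chapter III]{Spi} and, for general networks, \cite{BE,NP}. One identity will give both the convergence of the series and the formula.

\begin{prop}\label{value}
Let $(\Gamma,a)$ be recurrent, with $\sum_x\pi(x)=\infty$, and suppose that the harmonic measure of every finite non-empty set exists. Then the series in \eqref{defg} converges for all $x,x_0\in\Gamma$, and \eqref{formula} holds whenever $x_0,y\in A$.
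\end{prop}

\begin{proof}
Let $x_0,y\in A$, let $h=h_{A,y}$, and let $g_N(x):=\sum_{k<N}[p(x_0,x_0,k)-p(x,x_0,k)]$. Outside $A$ we have $\L h=0$. For $z\in A$, reversibility gives
$$\pi(z)\L h(z)=\pi(z)\big[H_A(z,y)-\1_{z=y}\big]=\pi(y)\big[H_A(y,z)-\1_{z=y}\big].$$
Using also $\pi(x_0)p(x_0,z,k)=\pi(z)p(z,x_0,k)$, we find
\begin{align}
E_{x_0}h(X_N)-\1_{y=x_0}&=\sum_{k<N}\sum_{z\in A}p(x_0,z,k)\L h(z)\nonumber\\
&=\frac{\pi(y)}{\pi(x_0)}\sum_{z\in A}\big[H_A(y,z)-\1_{z=y}\big]\sum_{k<N}p(z,x_0,k)\nonumber\\
&=\frac{\pi(y)}{\pi(x_0)}\Big[g_N(y)-\sum_{z\in A}H_A(y,z)g_N(z)\Big].\label{identity}
\end{align}
The last step uses $\sum_{z\in A}H_A(y,z)=1$, which holds by recurrence.

Since the invariant measure $\pi$ is infinite, the walk is null recurrent, and $p(x,z,N)\to0$ for all $x,z$ \cite[sections 1.7 and 1.8]{Nor}. The function $h$ is bounded and tends to ${\bf H}_A(y)$ at infinity. Hence $E_{x_0}h(X_N)\to{\bf H}_A(y)$.

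First take $A=\{x_0,y\}$ with $y\neq x_0$. As $g_N(x_0)=0$, the bracket in \eqref{identity} equals $H_A(y,x_0)g_N(y)$, and $H_A(y,x_0)>0$. So $g_N(y)$ converges for every $y$. Write $g=g(\cdot,x_0)$ for the limit. Letting $N\to\infty$ in the telescoping sum $\L g_N(x)=\1_{x=x_0}-p(x,x_0,N)$, we get $Pg=g+\1_{\{x_0\}}$.

For a general set $A$ containing $x_0$ and $y$, it follows that
$$Pu_A(y)=\1_{y=x_0}+g(y)-\sum_{z\in A}H_A(y,z)g(z).$$
The limit of \eqref{identity} therefore reads ${\bf H}_A(y)=\pi(y)Pu_A(y)/\pi(x_0)$. Summing over $y\in A$ gives $\sum_{z\in A}\pi(z)Pu_A(z)=\pi(x_0)$, and \eqref{formula} follows.
\end{proof}

\subsection{The existence of the harmonic measure}\label{existence}

\begin{proof}[{\bf Proof of Theorem II}]
Fix a configuration with the property of proposition \ref{circuits}. As a subgraph of $\Z^2$, the cluster $\C_\infty$ is recurrent, by P\'olya's theorem and Rayleigh's monotonicity principle \cite[chapter 2]{LP}. Let $y\in A\subset\C_\infty$ and $h=h_{A,y}$. By recurrence, $\overline H_A(x,y)=h(x)$ for $x\notin A$.

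Set $w:=|\nabla h|$ on the edges of $\C_\infty$, and $w:=0$ on the other edges of $\Z^2$. By lemma \ref{energy}, $w$ is square summable. Given $\eps>0$, there is thus an open circuit $\gamma$ surrounding $A$ with $\sum_{e\in\gamma}w(e)<\eps$. An infinite self-avoiding open path from $A$ must meet $\gamma$, so $\gamma$ lies in $\C_\infty$, and
$$\max_\gamma h-\min_\gamma h\leq\sum_{e\in\gamma}|\nabla h(e)|<\eps.$$
A walk started at a vertex $x$ outside $\gamma$ reaches $A$ almost surely, and it visits $\gamma$ before doing so. By the strong Markov property,
$$h(x)=E_x\,h(X_{\overline\tau_\gamma})\in\big[\min_\gamma h,\ \max_\gamma h\big].$$
All but finitely many vertices are outside $\gamma$. Hence $\limsup_{x\to\infty}h(x)-\liminf_{x\to\infty}h(x)<\eps$. As $\eps$ is arbitrary, the limit \eqref{limit} exists. Since $\pi\geq1$ on $\C_\infty$, proposition \ref{value} gives the remaining assertions.
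\end{proof}

\section{Proof of Theorem \ref{general}}\label{last}

\begin{proof}
In case (a), the walk is recurrent by Rayleigh's principle, $\pi$ is infinite, and $|\nabla h|$ is square summable by lemma \ref{energy}. The proof of section \ref{existence} applies, with $p=1$ in proposition \ref{circuits}.

In case (b), denote the infinite cluster by $\C_\infty$ again. Choose $\delta>0$ and $M<\infty$ such that $\P(a(e)\geq\delta)>1/2$ and $\P(a(e)\leq M)>1/2$. We use proposition \ref{circuits} for two Bernoulli percolations. In the first, an edge $e$ of $\Z^2$ is open if $a(e)\geq\delta$. In the second, the edge $e^*$ of the dual lattice $\Z^2+(\frac12,\frac12)$ which crosses $e$ is open if $a(e)\leq M$. Fix an environment in which both have the property stated in the proposition.

We first check recurrence. Let $o\in\C_\infty$ and $h=h_{\{o\},o}$. Set $w(e^*):=a(e)|\nabla h(e)|$ if $e$ is an edge of $\C_\infty$ with $a(e)\leq M$, and $w(e^*):=0$ otherwise. By lemma \ref{energy}, $\sum w^2\leq M\pi(o)$. Given $\eps>0$, take an open circuit $\gamma^*$ of the second percolation which surrounds $o$ and has weight less than $\eps$. Let $W$ be the finite set of vertices of $\C_\infty$ that it surrounds. Every edge of $\C_\infty$ leaving $W$ crosses $\gamma^*$, so
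$$\pi(o)\es_{\{o\}}(o)=-\sum_{x\in W}\pi(x)\L h(x)
=\sum_{x\in W,\ z\in\C_\infty\setminus W}a(x,z)\big(h(x)-h(z)\big)
\leq\sum_{e^*\in\gamma^*}w(e^*)<\eps.$$
Thus $\es_{\{o\}}(o)=0$ and the walk is recurrent.

Now let $h=h_{A,y}$. Set $w(e):=|\nabla h(e)|$ if $e$ is an edge of $\C_\infty$ with $a(e)\geq\delta$, and $w(e):=0$ otherwise. Then $\sum w^2\leq\pi(y)/\delta$. The argument of section \ref{existence}, with the circuits of the first percolation, shows that the limit \eqref{limit} exists. These circuits lie in $\C_\infty$ and can be taken arbitrarily long, and $\pi\geq\delta$ on them. So $\pi$ is infinite on $\C_\infty$, and proposition \ref{value} applies.
\end{proof}

\end{document}
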